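\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\ve}{\epsilon}
\newcommand{\lec}{\lesssim}
\newcommand{\gec}{\gtrsim}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmI}{Theorem I}
\newtheorem*{thmII}{Theorem II}
\newtheorem*{thmIII}{Theorem III}
\numberwithin{equation}{section}

\title{A Quantitative Rank Theorem for Lipschitz Maps,\\ with Optimal Constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f$ be a $1$-Lipschitz map from $[0,1]^{n+m}$ to a metric space, with $(n,m)$-Hausdorff content at least $\delta$. Azzam and Schul showed that, if the image has $n$-dimensional measure at most $1$, then a bi-Lipschitz change of variables turns $f$ into a projection on a set of definite size. We remove the bound on the image, asking only that $f$ have rank at most $n$ almost everywhere, and we determine the constants. The bi-Lipschitz constant can be taken to be $C\delta^{-1/2}$ and, at the same time, the set can be taken of measure $\exp(-C\delta^{-(m+1)})$. The first bound is optimal for every $n$ and the second for every $n\ge2$, already for maps into $\R^n$. For $n=1$ the set has polynomial size.
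\end{abstract}

\tableofcontents

\section{Introduction}

Fix integers $n,m\ge1$, and put $d=n+m$ and $Q_0=[0,1]^d$. Points of $\R^d$ are written $z=(x,y)\in\R^n\times\R^m$, and $P(x,y)=x$. The positive constants $c,C$, and those implicit in $\lec$ and $\sim$, depend only on $n$ and $m$. Lebesgue measure is $|\cdot|$, Hausdorff measure and content are $\cH^n$ and $\cH^n_\infty$, and $\ell(Q)$ is the side of a cube $Q$.

The target $\X$ is an arbitrary metric space. A map is $(l,L)$-bi-Lipschitz if it multiplies every distance by a factor between $l$ and $L$. When $l=1/L$ we call it $L$-bi-Lipschitz.

\subsection{Motivation}

A smooth map of constant rank $n$ is locally the composition of a diffeomorphism, the projection $P$, and an embedding. Azzam and Schul \cite{AS12} found a quantitative substitute for Lipschitz maps $f:Q_0\to\X$. They measure nondegeneracy by the \emph{$(n,m)$-Hausdorff content}
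\[
\cH^{n,m}_\infty(f)=\inf\sum_j\cH^n_\infty(f(Q_j))\,\ell(Q_j)^m ,
\]
the infimum being over partitions of $Q_0$ into cubes, up to a null set.

\begin{theorem}[{\cite[Theorem I]{AS12}}]\label{t:AS}
Let $f$ be $1$-Lipschitz, with $0<\cH^n(f(Q_0))\le1$ and $\cH^{n,m}_\infty(f)\ge\delta>0$. There are $\eta,L>0$ depending only on $n,m,\delta$, a set $E\subset Q_0$ with $|E|\ge\eta$, and an $L$-bi-Lipschitz homeomorphism $g$ of $\R^d$ such that $F=f\circ g^{-1}$ has two properties on $g(E)$: each of its fibers lies in a vertical plane $\{x\}\times\R^m$, and it is $L$-bi-Lipschitz on each horizontal plane $\R^n\times\{y\}$.
\end{theorem}

Their argument also makes $F$ independent of $y$. The bound on $\cH^n(f(Q_0))$ is what forces the images of different horizontal slices to overlap. We ask whether this bound is needed, and what the true sizes of $L$ and $\eta$ are.

\subsection{Statements of main results}

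We say that $f$ \emph{has rank at most $n$} if its metric differential \cite{Ki} vanishes on an $m$-dimensional subspace at almost every point. In that case $\nabla(\pi\circ f)$ has rank at most $n$ almost everywhere, for every Lipschitz $\pi:\X\to\R^{n+1}$. By the area formula of \cite{Ki}, the condition holds if $\cH^{n+1}(f(Q_0))=0$, and so in the setting of Theorem \ref{t:AS}. It also holds if $\X$ has topological dimension at most $n$ \cite{EH}.

\begin{thmI}[Quantitative Rank Theorem]
Let $0<\delta\le1$. Let $f:Q_0\to\X$ be $1$-Lipschitz, of rank at most $n$, with $\cH^{n,m}_\infty(f)\ge\delta$. There are a compact set $E\subset Q_0$ and a homeomorphism $g$ of $\R^d$ such that, with $L=C\delta^{-1/2}$ and $F=f\circ g^{-1}$:
\begin{enumerate}
\item[(i)] $|E|\ge\exp(-C\delta^{-(m+1)})$, and $|E|\ge c\,\delta^{4(m+1)}$ if $n=1$;
\item[(ii)] $g$ is $L$-bi-Lipschitz;
\item[(iii)] for all $(x,y),(x',y')\in g(E)$,
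\[
L^{-1}|x-x'|\le\dist\big(F(x,y),F(x',y')\big)\le L|x-x'| .
\]
\end{enumerate}
\end{thmI}

Thus $f=\phi\circ P\circ g$ on $E$, with $\phi$ an $L$-bi-Lipschitz embedding. The rank hypothesis cannot be dropped: if $f$ is injective, then (iii) forces $|E|=0$. The constants cannot be improved, even in the setting of Theorem \ref{t:AS}.

\begin{proposition}\label{p:sharp}
Let $\delta$ be small. There are $1$-Lipschitz maps $f_1,f_2:Q_0\to\R^n$ with $\cH^n(f_i(Q_0))\le1$ and $\cH^{n,m}_\infty(f_i)\ge\delta$, the second for $n\ge2$ only, with the following property. If $|E|>0$ and $E,g,L$ satisfy the conclusion of Theorem \ref{t:AS}, then
\[
L\ge c\,\delta^{-1/2}\ \text{ for }f_1,\qquad |E|\le CL^{2d}\exp(-c\,\delta^{-(m+1)})\ \text{ for }f_2 .
\]
\end{proposition}

For $n=1$ we do not determine the best power of $\delta$ in (i). Theorem I rests on two further results. The first produces the change of variables.

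\begin{thmII}[Straightening on a Large Piece]
Let $u:\R^d\to\R^n$ have $1$-Lipschitz components, and put $G(x,y)=(u(x,y),y)$. Let $Z\subset Q_0$ be compact with $|G(Z)|\ge\kappa$, where $0<\kappa\le1$. There are a compact set $E\subset Z$ with $|E|\ge\exp(-C\kappa^{-2})$ and a $(c\kappa,C)$-bi-Lipschitz homeomorphism $g$ of $\R^d$ such that $P\circ g=u$ on $E$.
\end{thmII}

The second converts content into a signed quantity. It is the source of the exponent $m+1$.

\begin{thmIII}[A Cube with Large Signed Jacobian]
Let $f$ be as in Theorem I. There are a dyadic cube $Q\subset Q_0$ with $\ell(Q)\ge\exp(-C\delta^{-(m+1)})$, a map $\pi:\X\to\R^n$ with $1$-Lipschitz components, and an $n\times n$ minor $J$ of $\nabla(\pi\circ f)$ such that $\int_QJ\ge c\,\delta|Q|$.
\end{thmIII}

\subsection{Other implicit function theorems}

Theorem \ref{t:AS} grew out of the bi-Lipschitz decompositions of David \cite{Da}, Jones \cite{Jo} and Schul \cite{Sc}, and the work of David and Semmes on regular mappings \cite{DSe}. G.~C.~David and Schul \cite{DS20} strengthened it by covering $Q_0$, up to small content, with boundedly many good sets. They assume $\cH^n(f(Q_0))\le1$ and show that their covering theorem fails without this bound. Theorem I shows that for a single set the situation is different. Our pair $(E,g)$ is a Hard Sard pair in their sense. Neither \cite{AS12} nor \cite{DS20} gives explicit constants. The results of this paper hold equally for the dyadic version of the content used in \cite{DS20}.

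Haj\l asz and Zimmerman \cite{HZ} proved a qualitative form of Theorem \ref{t:AS} with no hypothesis on the image. Esmayli, Goldstein and Haj\l asz \cite{EGH} obtained the factorization $\phi\circ P\circ g$ on countably many pieces when $\cH^n$ is $\sigma$-finite on $\X$. These results give no bounds on the size of the pieces or on the distortion.

Several ideas below are borrowed. Lemma \ref{l:ext} is an affine-invariant form of the extension theorem for Reifenberg flat functions in \cite{AS12}, and Lemma \ref{l:CS} adapts the Cauchy--Schwarz argument of that paper. Choosing the last $m$ coordinates anew at different scales goes back to \cite{DSe,DS20}. Our random selection takes the place of the coding in \cite{Jo}. Lemma \ref{l:slices} is an elementary case of the calculus of metric currents \cite{AK}, and Lemma \ref{l:growth} is a coarse version of the classical lower density bound for area minimizers.

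\subsection{A corollary: maps of arbitrary rank}

If one does not ask that $F$ be independent of $y$, no hypothesis on the image is needed.

\begin{corollary}\label{c:any}
Let $f:Q_0\to\X$ be any $1$-Lipschitz map with $\cH^{n,m}_\infty(f)\ge\delta$, where $0<\delta\le1$. Then the conclusion of Theorem \ref{t:AS} holds with $L=C\delta^{-1/2}$ and some $\eta=\eta(n,m,\delta)>0$.
\end{corollary}

Here $L$ is again optimal, but we do not obtain the sharp $\eta$.

\subsection{Organization of paper}

Section \ref{s:ex} contains the examples, and Section \ref{s:prelim} the preliminaries. Section \ref{s:flat} gives an extension lemma, which is used to prove Theorem II in Section \ref{s:II}. Theorem III is proved in Section \ref{s:III}. Theorem I and the corollary are proved in Section \ref{s:I}.

\section{Some examples}\label{s:ex}

For an $n\times d$ matrix $A$, let $\sigma(A)$ be its $n$-th singular value. Suppose that $f$ maps into $\R^n$ and that $E,g,L$ satisfy the conclusion of Theorem \ref{t:AS}. We may take $E$ closed. Differentiating $f\circ g^{-1}$ at density points of the horizontal slices of $g(E)$ gives
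\begin{equation}\label{e:nec}
\sigma(\nabla f)\ge L^{-2}\quad\text{almost everywhere on }E .
\end{equation}
The next two maps are $C$-Lipschitz and have content $\gec\delta$. Multiplying them by a small constant and changing $\delta$ by a constant factor proves Proposition \ref{p:sharp}.

\subsection{The distortion}

Let $f(x,y)=(x_1,\dots,x_{n-1},\delta x_n)$. Every cube $Q$ has $|f(Q)|\gec\delta\ell(Q)^n$, so the content is $\gec\delta$. By \eqref{e:nec}, $L\ge\delta^{-1/2}$.

\subsection{The measure}

We use a Lipschitz map of Kaufman's type \cite{Ka}, \cite[Section 2]{AS12}. It maps $Q_0$ onto $[0,1]^n$, has rank at most one almost everywhere, and sends $\partial Q_0$ to the center. To build it, take a large integer $M$ and $M^n$ cubes of side $1/M$ whose doubles are disjoint and lie inside $Q_0$. Match them with the $M^n$ grid cubes of $[0,1]^n$. Send the complement of the doubles to the center. Send each collar onto the segment from the center to the center of the matched cube. Then repeat inside each small cube.

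Let $n\ge2$, let $\delta$ be a small power of $2$, and let $K=\lfloor c\,\delta^{-(m+1)}\rfloor$. Write $z=(x',p)\in[0,1]^{n-1}\times[0,1]^{m+1}$. For a dyadic cube $I\subset[0,1]^{m+1}$ with center $c_I$, put $H_I=c_I+[0,\delta\ell(I)]^{m+1}$. This is a dyadic cube inside the \emph{upper child} of $I$, the child whose lowest corner is $c_I$. Call $I$ \emph{alive} if it lies in no $H_{I'}$ with $I'$ a strict ancestor of generation at most $K$. The \emph{holes} are the cubes $H_I$ with $I$ alive and of generation at most $K$. Let $\Gamma$ be their union. Every cube that is not alive lies in a hole, so $\dist(p,\Gamma)\lec2^{-K}$ for all $p$.

If $I$ is alive and the hole of a strict ancestor meets the interior of $I$, then that hole is strictly inside $I$ and has the same lowest corner. So it misses the interior of the upper child. In particular the holes have disjoint interiors.

For $p\notin\Gamma$ set $f(x',p)=(x',\dist(p,\Gamma))$. For each hole $H$, cut $[0,1]^{n-1}\times H$ into cubes $T$ of side $\ell(H)$, with centers $(x'_T,p_T)$. On $T\setminus\frac12T$ set
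\[
f(z)=\big(x'_T+\chi(z)(x'-x'_T),\,0\big),
\]
where $\chi$ is a $C/\ell(T)$-Lipschitz cutoff equal to $0$ on $\frac12T$ and to $1$ on $\partial T$. On $\frac12T$ use a copy of Kaufman's map onto the cube of side $\ell(T)/2$ centered at $(x'_T,0)$. The resulting map $f$ is $C$-Lipschitz, and has rank at most $n-1$ almost everywhere on $[0,1]^{n-1}\times\Gamma$.

Let $Q=I'\times I$ be dyadic of side $\ell$, with $I$ alive. If $I$ has generation at most $K$, then $f(Q)$ contains $\delta^{1-n}$ disjoint cubes of side $\delta\ell/2$. Otherwise no hole enters the upper child of $I$, and $f(Q)$ contains the product of $I'$ with an interval of length $\ell/4$. In both cases $|f(Q)|\gec\delta\ell^n$.

Any cube $Q\subset Q_0$ contains a dyadic cube of comparable size. So either $|f(Q)|\gec\delta\ell(Q)^n$, or $Q\subset\R^{n-1}\times CH$ for a hole $H$. The cubes $CH$ have total measure $\lec(K+1)\delta^{m+1}$, which is below $\frac12$ if $c$ is small. Hence $\cH^{n,m}_\infty(f)\gec\delta$.

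By \eqref{e:nec} we may remove a null set from $E$ and assume that it misses $[0,1]^{n-1}\times\Gamma$. Then $|f(E)|\lec2^{-K}$, so each horizontal slice of $g(E)$ has measure $\lec L^n2^{-K}$. Since $\diam g(E)\lec L$, we get $|g(E)|\lec L^d2^{-K}$ and $|E|\lec L^{2d}2^{-K}$.

\subsection{An obstruction from orientation}

In Theorem II one cannot ask that $g=G$ on $E$. To see the difficulty, let $\phi:\R\to\R$ alternate between slope $1$ on intervals of length $2r$ and slope $-1$ on intervals of length $r$. A homeomorphism of $\R$ that agrees with $\phi$ at two points of one descending interval is decreasing. It can therefore agree with $\phi$ only on a set of diameter $\lec r$. The descending intervals in $[0,1]$ have nonoverlapping images, of total length about $\frac13$. So $\gec1/r$ extendable pieces are needed to cover $[0,1]$ up to a set with small image.

This shows that the exhaustion statement \cite[Theorem II(iii)]{AS12} does not hold as written when the domain and target have equal dimension. We do not use it.

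\section{Notation and preliminaries}\label{s:prelim}

\subsection{Basic notation}

From here on dyadic cubes are half open, and so is $Q_0$ when it is viewed as one of them. A dyadic cube $R$ has \emph{generation} $k$ if $\ell(R)=2^{-k}$. Its $j$-th ancestor is $R^j$. For distinct $z,z'\in\R^d$, define the integer $k(z,z')=k$ by $2^{-k-1}<|z-z'|_\infty\le2^{-k}$.

We may assume that $\X$ is the compact space $f([0,1]^d)$, since real Lipschitz functions extend. We extend $f$ to $\R^d$ by reflections. It is then $2\mathbb Z^d$-periodic, and its Lipschitz constant and rank are unchanged.

\subsection{Jacobians}

Let $h:\R^d\to\R^d$ be Lipschitz and let $U$ be a bounded Borel set. By the area formula, the push-forward under $h$ of $\one_U\det\nabla h\,dz$ has the integer-valued density
\[
\theta(h,U)(w)=\sum_{z\in U\cap h^{-1}(w)}\sign\det\nabla h(z).
\]
Minors converge weak-$*$ when the maps converge uniformly with bounded Lipschitz constants. So the following two consequences of Stokes' theorem pass from smooth maps to Lipschitz maps; see \cite[4.1]{Fe}. If $\phi$ has compact support, then
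\begin{equation}\label{e:parts}
\int\psi\,\det\nabla(\phi,h_2,\dots,h_d)=-\int\phi\,\det\nabla(\psi,h_2,\dots,h_d).
\end{equation}
If $R$ is a cube and $h,h'$ are $C$-Lipschitz, the linear homotopy between them gives
\begin{equation}\label{e:homotopy}
\|\theta(h,R)-\theta(h',R)\|_1\lec\int_{\partial R}|h-h'|\,d\cH^{d-1}.
\end{equation}

\subsection{$\beta$-numbers}

Let $u$ and $G$ be as in Theorem II. For a dyadic cube $R$, let $a_R$ be the best affine approximation to $u$ in $L^2(3R)$, and put
\[
A_R=\frac1{|R|}\int_R\nabla u,\qquad
\alpha(R)^2=\frac1{\ell(R)^2|R|}\int_{3R}|u-a_R|^2 .
\]
Note that $|\nabla a_R|\lec1$. Dorronsoro's theorem \cite{Do} gives $\sum_{R\subset3Q_0}\alpha(R)^2|R|\lec1$. For $R\subset Q_0$ define
\[
\beta(R)^2=\tfrac12\beta(R^1)^2+\sum_{R'\subset3R,\ \ell(R')\le\ell(R)}\Big(\frac{\ell(R')}{\ell(R)}\Big)^{1/2}\alpha(R')^2\frac{|R'|}{|R|},
\]
omitting the first term when $R=Q_0$. Summing geometric series, we find
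\begin{equation}\label{e:carleson}
\alpha(R)\le\beta(R),\qquad\beta(R^1)\le2\beta(R),\qquad\sum_{R\subset Q_0}\beta(R)^2|R|\lec1 .
\end{equation}

\begin{lemma}\label{l:beta}
Let $R\subset Q_0$ be dyadic of side $\ell$.
\begin{enumerate}
\item[(a)] For $z\in3R$ we have $|u(z)-a_R(z)|\lec\alpha(R)\ell+\sum_{R'\ni z,\ \ell(R')\le\ell}\alpha(R')\ell(R')$.
\item[(b)] $\int_{\partial R}|u-a_R|\lec\beta(R)|R|$ and $|A_R-\nabla a_R|\lec\beta(R)$. If $R\ne Q_0$, then also $|A_R-A_{R^1}|\lec\beta(R)$.
\item[(c)] $|G(3R)|\lec(\sigma(A_R)+\beta(R))|R|$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $R'$ is a child or a neighbor of $R''$, then $|a_{R'}-a_{R''}|\lec(\alpha(R')+\alpha(R''))\ell(R')$ on $3R'$. Telescoping gives (a). We claim next that
\begin{equation}\label{e:choquet}
\cH^{d-1}_\infty\big(\{z\in3R:|u-a_R|>t\ell\}\big)\lec\ell^{d-1}\min\{1,\beta(R)^2/t^2\}.
\end{equation}
We may assume $t\ge C\beta(R)$. By (a), each point of the set lies in a cube $R'\subset3R$ of side $2^{-j}\ell$, for some $j\ge0$, with $\alpha(R')\ge ct2^{3j/4}$. Such a cube satisfies
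\[
\ell(R')^{d-1}\lec t^{-2}\ell^{-1}2^{-j/2}\alpha(R')^2|R'|.
\]
Summing over these cubes proves \eqref{e:choquet}.

Integrating \eqref{e:choquet} in $t$ gives the first bound in (b). The second follows from the divergence theorem, and the third from the second and \eqref{e:carleson}.

For (c), take a unit vector $e\in\R^n$ with $|e^TA_R|=\sigma(A_R)$, and a point $z_0\in R$. Put $h=e\cdot(u-a_R(z_0))$. On $3R$ we have $|h|\le C(\sigma(A_R)+\beta(R))\ell+|u-a_R|$. The sets $G(3R\cap\{h=t\ell\})$ are the sections of $G(3R)$ by parallel hyperplanes. Each has measure $\lec\ell^{d-1}$. By \eqref{e:choquet}, the measure is $\lec\ell^{d-1}\beta(R)^2/t^2$ once $|t|\ge2C(\sigma(A_R)+\beta(R))$. Now integrate in $t$.
\end{proof}

\section{Flat functions and their extensions}\label{s:flat}

\begin{lemma}\label{l:ext}
Let $E\subset\R^d$ be compact and nonempty, and let $g:E\to\R^d$. Let $M_k(z)$, for $z\in E$ and $k\in\mathbb Z$, be $d\times d$ matrices with singular values in $[l,L]$, where $l>0$. Suppose that, for distinct $z,z'\in E$:
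\begin{enumerate}
\item[(1)] $|M_k(z)^{-1}M_{k+1}(z)-I|\le\ve$ for all $k$;
\item[(2)] $M_k(z)=M_k(z')$ for $k\le k(z,z')$;
\item[(3)] $|M_k(z)^{-1}(g(z')-g(z))-(z'-z)|\le\ve2^{-k}$ for $k=k(z,z')$.
\end{enumerate}
If $\ve$ is small enough, depending only on $d$, then $g$ extends to an $(l/2,2L)$-bi-Lipschitz homeomorphism of $\R^d$.
\end{lemma}

\begin{proof}
Put $b_{z,k}(p)=g(z)+M_k(z)(p-z)$. Suppose that $|z-z'|\lec2^{-k}$, $2^{-k'}\lec2^{-k}$ and $|p-z'|\lec2^{-k'}$. We claim that
\begin{equation}\label{e:compat}
|M_k(z)^{-1}(b_{z',k'}(p)-b_{z,k}(p))|\lec\ve2^{-k}.
\end{equation}
By (2) there is $k_0\le\min\{k,k',k(z,z')\}$ with $k-k_0\lec1$ and $M:=M_{k_0}(z)=M_{k_0}(z')$. By (1), $|M^{-1}M_{k_0+i}-I|\le(1+\ve)^i-1\lec\ve2^i$ at both points. The vector $M^{-1}(b_{z',k'}(p)-b_{z,k}(p))$ equals
\[
\big[M^{-1}(g(z')-g(z))-(z'-z)\big]+(M^{-1}M_{k'}(z')-I)(p-z')-(M^{-1}M_k(z)-I)(p-z).
\]
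Each of the three terms is $O(\ve2^{-k})$, the first by (3). This proves \eqref{e:compat}. If in addition $|k-k'|\lec1$, we also get $|M_k(z)^{-1}M_{k'}(z')-I|\lec\ve$.

Let $\{\phi_W\}$ be a Whitney partition of unity for $\R^d\setminus E$. For a Whitney cube $W$ of generation $k'$, put $b_W=b_{z',k'}$, where $z'\in E$ is nearest to $W$. Define $g=\sum\phi_Wb_W$ off $E$. By \eqref{e:compat},
\begin{equation}\label{e:coarse}
|M_k(z)^{-1}(g(p)-b_{z,k}(p))|\lec\ve2^{-k}\quad\text{whenever }|p-z|\lec2^{-k}.
\end{equation}

Let $p\ne p'$, and let $z\in E$ be nearest to $p$. If $|p-p'|\ge|p-z|/2$, apply \eqref{e:coarse} to both points with $2^{-k}\sim|p-p'|$. Otherwise take $2^{-k}\sim|p-z|$. On the segment $[p,p']$ we have
\[
\nabla g=\sum\phi_W\nabla b_W+\sum(b_W-b_{z,k})\otimes\nabla\phi_W,
\]
so $|M_k(z)^{-1}\nabla g-I|\lec\ve$ there. In both cases
\[
|M_k(z)^{-1}(g(p)-g(p'))-(p-p')|\lec\ve|p-p'| .
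\]
This gives the bi-Lipschitz bounds. The map is onto by invariance of domain.
\end{proof}

\begin{lemma}\label{l:path}
Let $M,M'$ have positive determinant and singular values in $[l,L]$. Suppose that $|M^{-1}M'|\le e^t$ and $|M'^{-1}M|\le e^t$, and let $N\ge t+1$ be an integer. There are matrices $M=M_0,\dots,M_N=M'$ with singular values in $[l,L]$ such that $|M_i^{-1}M_{i+1}-I|\lec(t+1)/N$.
\end{lemma}

\begin{proof}
Write $M^{-1}M'=He^{\Xi}$, with $H$ positive definite, $\Xi$ skew-symmetric, $|\log H|\le t$ and $|\Xi|\le4$. Put $M(s)=MH^se^{s\Xi}$ and $M_i=M(i/N)$. The bound on the steps is immediate. Since $H^{2s}\le(1-s)I+sH^2$,
\[
M(s)M(s)^T\le(1-s)MM^T+sM'M'^T\le L^2I .
\]
The same argument with $H^{-1}$ bounds $M(s)^{-1}$.
\end{proof}

\section{Proof of Theorem II}\label{s:II}

Let $\omega$ be the push-forward of Lebesgue measure on $G(Z)$ under a Borel right inverse of $G|_Z$, for instance the lexicographically least preimage. Then $\omega(Z)\ge\kappa$, and $\omega(U)\le|G(U)|\lec|U|$ for every Borel set $U$.

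Take $\kappa_0=c\kappa\le1$, and consider the dyadic cubes $R\subset Q_0$ with $\sigma(A_R)+\beta(R)\le2\kappa_0$. Apply Lemma \ref{l:beta}(c) to the maximal ones. If $c$ is small, their union has $\omega$-measure at most $\kappa/2$. Let $Z_1$ be the rest of $Z\cap[0,1)^d$. In this section we consider only dyadic cubes $R\subset Q_0$ that meet $Z_1$. They all satisfy
\begin{equation}\label{e:live}
\sigma(A_R)+\beta(R)>2\kappa_0 .
\end{equation}
Let $0<\ve<1/10$ be a small constant, to be fixed at the end in terms of $d$. Implicit constants depend on $\ve$ only where this is indicated.

\subsection{Stopping cubes}

We define stopping cubes from the top down. Let $R^*$ be the smallest stopping cube strictly containing $R$, with the convention $A_{Q_0^*}=0$. Put
\[
\gamma(R)=|A_R-A_{R^*}|+\beta(R),
\]
and call $R$ a \emph{stopping cube} if $\gamma(R)>\ve\sigma(A_R)$. By \eqref{e:live}, $Q_0$ is one. The letter $S$ will always denote a stopping cube.

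The matrices $A_R$ form a bounded martingale. Its increments between successive stopping times are orthogonal, so $\sum_S|A_S-A_{S^*}|^2|S|\lec1$. Also $2\kappa_0<\sigma(A_S)+\beta(S)\le2\gamma(S)/\ve$. Together with \eqref{e:carleson} this gives
\begin{equation}\label{e:pack}
\sum_S\gamma(S)^2|S|\lec1,\qquad\sum_S\gamma(S)|S|\lec_\ve\kappa^{-1}.
\end{equation}
Set $w(S)=\lceil\ve^{-1}\log_2(2\gamma(S)/(\ve\kappa_0))\rceil$. Then
\begin{equation}\label{e:w}
1/\ve\le w(S)\lec_\ve\gamma(S)/\kappa,\qquad\gamma(S)\le\ve\kappa_02^{\ve w(S)} .
\end{equation}
If $S^j\subset Q_0$, then \eqref{e:carleson} and Lemma \ref{l:beta}(b) give $\sigma(A_{S^j})+\beta(S^j)\lec_\ve2^j\gamma(S)$. By Lemma \ref{l:beta}(c),
\begin{equation}\label{e:omega}
\omega(3S^j)\lec_\ve2^{(d+1)j}\gamma(S)|S|.
\end{equation}
Since $\omega$ lives on $Q_0$, this bound holds for all $j\ge0$.

\subsection{Choosing the set $E$}

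Independently for each $S$, make the following random choice, where $w=w(S)$. Each of the $2^{dw}$ dyadic subcubes of $S$ of side $2^{-w}\ell(S)$ becomes the \emph{core} of $S$ with probability $2^{-(2d+1)w}$. With the remaining probability $1-2^{-(d+1)w}$, the cube $S$ has no core.

Say that $z\in Z_1$ \emph{survives} if it lies in only finitely many stopping cubes, it lies in the core of each of them, and no $S$ with $z\in3S^{w(S)}\setminus S$ has a core. The probability of this is at least $\exp(-C\Phi(z))$, where
\[
\Phi=\sum_S\Big(w(S)\one_S+2^{-(d+1)w(S)}\one_{3S^{w(S)}}\Big).
\]
By \eqref{e:pack}--\eqref{e:omega}, $\int\Phi\,d\omega\lec_\ve\kappa^{-1}$. So $\Phi\lec_\ve\kappa^{-2}$ on a subset of $Z_1$ of $\omega$-measure at least $\kappa/4$. For some outcome, the survivors therefore contain a compact set $E$ with
\[
|E|\gec\omega(E)\ge\tfrac{\kappa}{8}\exp(-C_\ve\kappa^{-2}).
\]

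If $S$ has generation $k_S$, its \emph{window} is the set of integers in $[k_S-w(S),k_S+w(S))$. An integer $k\ge0$ is \emph{calm} for $z\in E$ if it is in the window of no stopping cube containing $z$. All large $k$ are calm. For calm $k$, let $S_k(z)$ be the smallest stopping cube of generation at most $k$ that contains $z$.

Suppose that $z,z'\in E$ are distinct, $z\in S$, and $k(z,z')\ge k_S-w(S)$. Then $z'\in3S^{w(S)}$ and $S$ has a core. So both points lie in that core, and $k(z,z')\ge k_S+w(S)$. We conclude:
\begin{itemize}
\item[($*$)] The integer $k(z,z')$ is calm for both $z$ and $z'$. The two points have the same calm integers $k\le k(z,z')$, and $S_k(z)=S_k(z')$ for these $k$.
\end{itemize}

\begin{lemma}\label{l:calm}
Let $k$ be calm for $z\in E$, let $S=S_k(z)$, and let $R_j\ni z$ be the cube of generation $j\ge0$. Then $\sigma(A_S)\ge\kappa_0/2$ and
\[
\gamma(R_j)\le2\ve(1+4\ve)^{|j-k|}\sigma(A_S),\qquad|A_{R_j}-A_{R_k}|\le2(1+4\ve)^{|j-k|}\sigma(A_S).
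\]
\end{lemma}

\begin{proof}
Write $A_j,\sigma_j,\gamma_j$ for $A_{R_j},\sigma(A_{R_j}),\gamma(R_j)$. The cube $R_k$ is not a stopping cube, so $R_k^*=S$ and $\gamma_k\le\ve\sigma_k$. With \eqref{e:live} this gives $\kappa_0\le\sigma_k\le2\sigma(A_S)$. If $R_j$ is a stopping cube, then $|j-k|\ge w(R_j)$. So by \eqref{e:w}, for every $j$,
\[
\gamma_j\le\ve\max\{\sigma_j,\ 2^{\ve|j-k|}\sigma_k\}.
\]
Also $|A_{j+1}-A_j|\le\gamma_j+\gamma_{j+1}$, since $R_{j+1}^*$ is $R_j$ or $R_j^*$.

Move away from $k$ in either direction. Let $t_i$ be $2^{\ve i}\sigma_k$ plus the sum of the first $i$ increments $|A_{j+1}-A_j|$. When $|j-k|=i$ we have $\sigma_j\le t_i$, and hence $\gamma_j\le\ve t_i$. So $t_{i+1}-t_i\le2\ve t_i+\ve t_{i+1}$, which gives $t_i\le(1+4\ve)^i\sigma_k$.
\end{proof}

\subsection{Constructing $g$}

For each $S$ choose an $m\times d$ matrix $B_S$ with orthonormal rows. If $\sigma(A_S)>0$, we require that these rows span $\ker A_S$ and that $M_S=\binom{A_S}{B_S}$ have positive determinant. This is possible because $m\ge1$. Then $M_S^{-1}=(A_S^+\ \ B_S^T)$, where the pseudoinverse $A_S^+$ has norm $1/\sigma(A_S)$.

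For calm $k$, put $M_k(z)=M_{S_k(z)}$. Its singular values lie in $[\kappa_0/2,C]$. Before the first calm integer, let $M_k(z)$ equal its value at that integer.

Let $a<b$ be consecutive calm integers, and put $S=S_a(z)$ and $S'=S_b(z)$. If $b=a+1$, then $S=S'$. Otherwise a whole window lies between $a$ and $b$, so $b-a\ge1/\ve$. By Lemma \ref{l:calm},
\[
|M_S^{-1}M_{S'}|=|A_S^+A_{S'}+B_S^TB_{S'}|\le2+\frac{|A_{S'}-A_S|}{\sigma(A_S)}\lec(1+4\ve)^{b-a},
\]
and the same holds with $S$ and $S'$ exchanged. Lemma \ref{l:path} now supplies $M_k(z)$ for $a<k<b$, with steps $O(\ve)$. We choose this chain to depend only on $S$, $S'$ and $b-a$. Condition (1) of Lemma \ref{l:ext} then holds with $C\ve$ in place of $\ve$, and condition (2) follows from ($*$).

For each $S$ meeting $E$, fix $z_S\in E\cap S$. Define affine maps by
\[
v_{Q_0}(z)=B_{Q_0}z,\qquad v_S(z)=v_{S^*}(z_S)+B_S(z-z_S).
\]
For $z\in E$ put $v(z)=v_S(z)$, where $S$ is the smallest stopping cube containing $z$. Let $g=(u,v)$ on $E$. Since $E\cap S$ lies in the core of $S$, we have $|v_S-v_{S^*}|\lec\ve\ell(S)$ on $E\cap S$.

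It remains to check condition (3). Let $k=k(z,z')$ and $S=S_k(z)=S_k(z')$. Summing the last estimate over smaller stopping cubes gives $|v-v_S|\lec\ve2^{-k}$ at $z$ and $z'$. So
\[
|v(z')-v(z)-B_S(z'-z)|\lec\ve2^{-k}.
\]
Let $R\ni z$ have generation $k$, so that $z'\in3R$. Lemma \ref{l:beta}(a) and Lemma \ref{l:calm}, applied at both points, give $|u-a_R|\lec\ve\sigma(A_S)2^{-k}$ at $z$ and $z'$. Moreover $|\nabla a_R-A_S|\lec\gamma(R)\lec\ve\sigma(A_S)$. Hence
\[
|u(z')-u(z)-A_S(z'-z)|\lec\ve\sigma(A_S)2^{-k}.
\]
Applying $M_S^{-1}$ gives (3) with $C\ve$. We now fix $\ve$ so small that Lemma \ref{l:ext} applies. This proves Theorem II.\qed

\section{Proof of Theorem III}\label{s:III}

We will assume that all signed Jacobians have small averages, and count the small balls needed to cover the image of a cube. For each ball we follow its preimage through increasing scales. Either the preimage stays large, which can happen for only a few balls, or some Jacobian cancels. Cancellation increases a bounded monotone quantity, so it is rare.

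Let $T_s$ be convolution with the centered Gaussian of covariance $s^2I$. For bounded $H$ and compactly supported Lipschitz $\phi$,
\begin{equation}\label{e:heat}
\Big|\int\phi\,(H-T_sH)\Big|\lec s\,\|\nabla\phi\|_1\|H\|_\infty .
\end{equation}

\subsection{A growth lemma}

\begin{lemma}\label{l:growth}
There are $c_0>0$ and an integer $\nu\ge d+2$, depending only on $d$, with the following property. Let $\Lambda\ge2$ and $\tau=\Lambda^{-\nu}$. Let $h_1,\dots,h_d$ and $q\ge0$ be $\Lambda$-Lipschitz functions on $\R^d$. Let $\Psi\ge1$ be a bounded measurable function such that $|T_\tau H|\le\Psi$ whenever $H$ is the Jacobian determinant of $d$ functions taken from $h_1,\dots,h_d,q,z_1,\dots,z_d$. Put
\[
p=q+|z|^2,\qquad V(t)=\int_{\{p<t\}}\Psi,\qquad D=\int_{\{p<4\}}(\Psi-T_\tau\det\nabla h).
\]
If $w\ge1/\Lambda$, $0<t_*\le4-w$ and $V(t_*)\ge\max\{2D,1/\Lambda\}$, then $V(t_*+w)\ge c_0w^d$.
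\end{lemma}

\begin{proof}
The implicit constants do not depend on $\nu$, which we take large. Choose $a\in[\frac12\Lambda^{-\nu/4},\Lambda^{-\nu/4}]$ with $w/a$ an integer. Put $b=\Lambda^{-\nu/2}$ and $e=\Lambda^{d+1-\nu/4}$. Fix $t\in[t_*,t_*+w-a]$, and let $\Gamma=(V(t+a)-V(t))/a$. It suffices to prove
\begin{equation}\label{e:iso}
V(t)\lec\Gamma^{d/(d-1)}.
\end{equation}
Indeed, since $a\le V(t)^{1/d}$, this gives $V(t+a)^{1/d}\ge V(t)^{1/d}+ca$, and we iterate.

Let $\chi$ be smooth and decreasing, equal to $1$ up to $t$ and to $0$ from $t+a$ on, with $|\chi'|\lec1/a$ and $|\chi''|\lec1/a^2$. Let $\theta$ be the density of the push-forward under $h$ of $\chi(p)\det\nabla h\,dz$. Let $\theta_0=\theta(h,\{p<t\})$ and $\theta_1=T_b\theta$. Since $\Psi\ge1$,
\[
\|\theta-\theta_0\|_1\le\Lambda^d\,|\{t\le p<t+a\}|\le e\Gamma .
\]
Since $\Psi-T_\tau\det\nabla h\ge0$, \eqref{e:heat} gives
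\begin{equation}\label{e:mass}
\int\theta_1=\int\chi(p)\det\nabla h\ge V(t)-D-Ce\ge\tfrac12V(t)-Ce .
\end{equation}

For smooth $\psi$ with $|\psi|\le1$, the chain rule and \eqref{e:parts} give
\begin{equation}\label{e:BV}
\int\theta\,\partial_i\psi=-\int\psi(h)\,\chi'(p)\,\det\nabla(h_1,\dots,h_{i-1},p,h_{i+1},\dots,h_d).
\end{equation}
Thus $\theta$ has total variation $\lec\Lambda^d/a$, and so $\|\theta_1-\theta\|_1\lec b\Lambda^d/a\lec e$.

Now use \eqref{e:BV} with $T_b\psi$ in place of $\psi$, and expand $\nabla p=\nabla q+2\sum_jz_j\nabla z_j$. The right side becomes a sum of $d+1$ integrals $\int\phi H$, with $H$ as in the hypothesis. Here $|\phi|\lec a^{-1}\one_{\{t\le p<t+a\}}$ and $\|\nabla\phi\|_1\lec\Lambda/(ab)$. By \eqref{e:heat}, each integral is $\lec\Gamma+\tau\Lambda^{d+1}/(ab)\lec\Gamma+e$. Hence $\|\nabla\theta_1\|_1\lec\Gamma+e$.

Because $\theta_0$ is integer-valued, $|\theta_1|\le|\theta_1-\theta_0|$ wherever $|\theta_1|<\frac12$. Elsewhere $|\theta_1|\le2|\theta_1|^{d/(d-1)}$. By \eqref{e:mass} and the Sobolev inequality,
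\[
V(t)\lec e+e\Gamma+(\Gamma+e)^{d/(d-1)}\lec e+\Gamma^{d/(d-1)} .
\]
For large $\nu$ the term $e$ is absorbed, since $V(t)\ge1/\Lambda$. This proves \eqref{e:iso}.
\end{proof}

\subsection{A monotone quantity}

For $k\ge1$, let $\cJ_k$ be the set of $k\times k$ minors of $\nabla(\pi\circ f)$, where $\pi:\X\to\R^k$ ranges over maps with $1$-Lipschitz components. Let $\cJ_0=\{1,-1\}$. Each $\cJ_k$ is closed under change of sign, and its elements are bounded by $1$. By the rank hypothesis, they vanish when $k>n$. For $\lambda\ge1$ and $s>0$ define
\[
\Psi^\lambda_s(z)=\max\{\lambda^kT_sJ(z):0\le k\le n,\ J\in\cJ_k\}.
\]
The maximum is attained, by the Arzel\`a--Ascoli theorem and the weak continuity of minors. The function $\Psi^\lambda_s$ is continuous and periodic, takes values in $[1,\lambda^n]$, and increases with $\lambda$. The semigroup property gives
\begin{equation}\label{e:mono}
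\Psi^\lambda_s\le T_{\sqrt{s^2-\tau^2}}\,\Psi^\lambda_\tau\qquad(\tau<s).
\end{equation}

Let $N\ge1$ be an integer, and put $\ve=2^{-N}$ and $K=\ve^{-(m+1)}$. Let $\Lambda_0$ be a large power of $2$, depending only on $d$. Put $\Lambda_j=2^j\Lambda_0$ and $r=2^{-K}\ve^2\Lambda_N^{-\nu}$, so that $r\ge2^{-CK}$. Assume that
\begin{equation}\label{e:small}
\int_QJ\le\ve|Q|\quad\text{for all }J\in\cJ_n\text{ and all dyadic }Q\subset Q_0\text{ of side }r .
\end{equation}
We will show that $\cH^{n,m}_\infty(f)\lec\ve$. Theorem III then follows by taking $\ve$ to be a small multiple of $\delta$.

By reflection, \eqref{e:small} holds for all dyadic cubes of side $r$ in $\R^d$. So $|T_sJ|\le\ve+Cr/s$ for $J\in\cJ_n$, and
\begin{equation}\label{e:sup}
\Psi^\lambda_s\lec\lambda^{n-1}\qquad\text{if }\lambda\le1/\ve\text{ and }s\ge r/\ve .
\end{equation}

Fix for now $\ell\in\{2^{-1},\dots,2^{-K}\}$. For $0\le j\le N$ put
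\[
\rho=\ve\ell,\qquad s_j=2^j\rho,\qquad\tau_j=s_j\Lambda_j^{-\nu},\qquad\Psi_j=\Psi^{2^j}_{\tau_j}.
\]
The numbers $\tau_j$ decrease with $j$ and are at least $r/\ve$. By \eqref{e:mono}, the function
\[
\Delta_j=T_{\sqrt{s_j^2-\tau_j^2}}\,\Psi_j-\Psi^{2^j}_{s_j}
\]
is nonnegative.

For a dyadic cube $R$ of side $s_j$, let $z_R$ minimize $\Delta_j$ on $\overline R$. Let $J_R\in\cJ_k$ attain the maximum defining $\Psi^{2^j}_{s_j}(z_R)$. Put $H_R=\Psi_j-2^{jk}T_{\tau_j}J_R\ge0$. Then $T_{\sqrt{s_j^2-\tau_j^2}}H_R(z_R)=\Delta_j(z_R)$. The Gaussian kernel here is $\gec s_j^{-d}$ on $5R$, so
\begin{equation}\label{e:defect}
\int_{5R}H_R\lec\int_R\Delta_j .
\end{equation}

\subsection{Following a ball through the scales}

For $z_0\in Q_0$ and $0\le j\le N$, let $R_j\ni z_0$ be the dyadic cube of side $s_j$, and put
\[
p_j(z)=\frac{\dist(f(z),f(z_0))}{\rho}+\frac{|z-z_0|^2}{s_j^2},
\]
\[
V_j(t)=s_j^{-d}\int_{\{p_j<t\}}\Psi_j,\qquad D_j(z_0)=s_j^{-d}\int_{\{p_j<4\}}H_{R_j}.
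\]
Note that $\{p_j<4\}\subset5R_j$. Since $p_0<1$ on $B(z_0,\rho/2)$, there is a constant $c_1\in(0,c_0]$ with $V_0(1)\ge c_1$. Put $\mu_j=2^{-d-1}c_1(4j^2)^{-d}$.

\begin{lemma}\label{l:chain}
If $D_j(z_0)\le\mu_j/2$ for all $1\le j\le N$, then $V_N(4)\gec1$.
\end{lemma}

\begin{proof}
Let $w_0=1$, $w_j=1/(4j^2)$ for $1\le j<N$, and $w_N=1/4$. Let $t_0=1$ and $t_j=t_{j-1}+2w_j$, so that $t_N<4$. We show by induction that $V_j(t_j)\ge c_1w_j^d$. This holds for $j=0$.

Let $j\ge1$. Let $\phi$ be the piecewise linear function of $p_{j-1}$ that drops from $1$ at $t_{j-1}$ to $0$ at $t_{j-1}+w_j$. Then $\|\nabla\phi\|_1\lec2^js_j^{d-1}/w_j$. Since $p_j\le p_{j-1}$, the function $\phi$ vanishes off $\{p_j<t_{j-1}+w_j\}$. By \eqref{e:mono}, $\Psi_{j-1}\le T_s\Psi_j$ for some $s\le\tau_{j-1}$. So \eqref{e:heat} gives
\[
V_j(t_{j-1}+w_j)\ge2^{-d}V_{j-1}(t_{j-1})-C\,\Lambda_{j-1}^{-\nu}\,2^{j(n+1)}/w_j .
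\]
Recall that $\nu\ge d+2$ and $w_{j-1},w_j\ge1/(4j^2)$. If $\Lambda_0$ is large, the right side is at least $\mu_j$, and also $\mu_j,w_j\ge1/\Lambda_j$.

Now apply Lemma \ref{l:growth} in the variable $(z-z_0)/s_j$, with $\Lambda=\Lambda_j$, $\Psi=\Psi_j$ and $q=\dist(f,f(z_0))/\rho$. For $h$ take the $k$ functions $\pi_i\circ f/\rho$ that define $J_{R_j}$, together with $d-k$ coordinate functions, with signs such that $\det\nabla h=2^{jk}J_{R_j}$. Every determinant $H$ in that lemma has the form $2^{jk'}J$ with $J\in\cJ_{k'}$, so $|T_\tau H|\le\Psi$. We conclude that $V_j(t_j)\ge c_0w_j^d$.
\end{proof}

\subsection{Counting balls}

In each dyadic cube $Q\subset Q_0$ of side $\ell$, choose a maximal set $Z_Q$ of points whose images are $8\rho$-separated. Then $\cH^n_\infty(f(Q))\lec\rho^n\#Z_Q$. For fixed $j$, the sets $\{p_j<4\}$ belonging to different $z_0\in Z_Q$ are disjoint.

By \eqref{e:sup}, $\ell^{-d}\int_{5Q}\Psi_N\lec\ve^{1-n}$. So at most $C\ve^{1-n}$ points of $Z_Q$ satisfy the hypothesis of Lemma \ref{l:chain}. By \eqref{e:defect}, applied to each $R\subset Q$ of side $s_j$, the number of $z_0\in Z_Q$ with $D_j(z_0)>\mu_j/2$ is $\lec j^{2d}s_j^{-d}\int_Q\Delta_j$. Multiply by $\rho^n\ell^m$ and sum over $Q$. This gives
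\begin{equation}\label{e:count}
\cH^{n,m}_\infty(f)\lec\ve+\ve^{-m}\sum_{j=1}^Nj^{2d}2^{-jd}\int_{[0,2]^d}\Delta_j .
\end{equation}

Put $e_j(s)=\int_{[0,2]^d}\Psi^{2^j}_s$. By periodicity, $\int_{[0,2]^d}\Delta_j=e_j(\tau_j)-e_j(s_j)$. The ratio $s_j/\tau_j$ is a power of $2$, independent of $\ell$, with exponent $\lec j$. So the sum of these differences over the $K$ values of $\ell$ telescopes, and by \eqref{e:sup} it is $\lec j\,2^{j(n-1)}$. Averaging \eqref{e:count} over $\ell$ gives
\[
\cH^{n,m}_\infty(f)\lec\ve+\frac{\ve^{-m}}{K}\sum_{j\ge1}j^{2d+1}2^{-j(m+1)}\lec\ve .
\]
This proves Theorem III.\qed

\section{Proof of Theorem I}\label{s:I}

In this section $\pi:\X\to\R^n$ has $1$-Lipschitz components. Unless stated otherwise, $u=\pi\circ f$, $G(x,y)=(u(x,y),y)$ and $J=\det\nabla_xu=\det\nabla G$.

To \emph{rescale} a cube $R$ means to identify it with $Q_0$ by a similarity, dividing $\pi$ and the metric of $\X$ by $\ell(R)$. Undoing a rescaling preserves (ii) and (iii) of Theorem I and multiplies $|E|$ by $|R|$. A permutation of the coordinates of the domain can be absorbed in $g$.

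\subsection{Three lemmas}

\begin{lemma}\label{l:degree}
If $\int_{Q_0}J\ge\kappa>0$, there is a dyadic cube $R\subset Q_0$ with $\ell(R)\ge\exp(-C\kappa^{-2})$ and $|\{\theta(G,R)\ne0\}|\ge\kappa|R|/4$.
\end{lemma}

\begin{proof}
Let $j_R$ be the average of $J$ over $R$. In every generation, the cubes with $j_R\ge\kappa/2$ satisfy $\sum j_R|R|\ge\kappa/2$, and hence $\sum j_R^2|R|\ge\kappa^2/4$. Let $\ve$ be a small constant. By \eqref{e:carleson}, within $C\ve^{-2}\kappa^{-2}$ generations one of these cubes has $\beta(R)\le\ve j_R$.

Let $G'(z)=(a_R(z),y)$. By \eqref{e:homotopy} and Lemma \ref{l:beta}(b),
\[
\|\theta(G,R)-\theta(G',R)\|_1\le j_R|R|/4 .
\]
Now $\theta(G',R)=\pm\one_{G'(R)}$ and $\int\theta(G,R)=j_R|R|$. So $|G'(R)|\ge\frac34j_R|R|$, and $\theta(G,R)\ne0$ on a set of measure at least $j_R|R|/2$.
\end{proof}

The next lemma replaces the bound on $\cH^n(f(Q_0))$. For $y\in[0,1]^m$, let $\mu_y$ be the push-forward of $J(x,y)\,dx$ on $[0,1]^n$ under $f(\cdot,y)$. It is a signed measure on $\X$.

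\begin{lemma}\label{l:slices}
If $f$ has rank at most $n$, then $\|\mu_y-\mu_{y'}\|\lec|y-y'|$ in total variation.
\end{lemma}

\begin{proof}
Let $\chi:\X\to[-1,1]$ be Lipschitz. The function $I(y)=\int\chi\,d\mu_y$ is continuous, by the weak continuity of minors. Let $\phi(x,y)=a(x)b(y)$, with $a,b$ smooth and compactly supported in the open unit cubes. By \eqref{e:parts} and the rank hypothesis,
\[
\int\chi(f)\det\nabla_{x,y_i}(\phi,u)=-\int\phi\det\nabla_{x,y_i}(\chi\circ f,u)=0 .
\]
Expanding the determinant on the left gives $|\int\chi(f)\,J\,a\,\partial_ib|\lec\|\nabla a\|_1\|b\|_1$. Let $a$ increase to $1$ with $\|\nabla a\|_1\lec1$. We obtain $|\nabla I|\lec1$, with a constant that does not depend on $\chi$. Since Lipschitz functions are dense in $C(\X)$, the lemma follows.
\end{proof}

\begin{lemma}\label{l:CS}
Let $E_1\subset Q_0$ be compact. Let $g_0$ be a $(c\delta,C)$-bi-Lipschitz homeomorphism of $\R^d$ with $P\circ g_0=\pi\circ f$ on $E_1$. Suppose that $\#(f(E_1)\cap\pi^{-1}(x))\le N(x)$, where $\int_{\R^n}N\le V$. Then there is a compact set $E\subset E_1$ with $|E|\gec\delta^{2d}|E_1|^2/V$ such that $E$ and $g=\delta^{-1/2}g_0$ satisfy (ii) and (iii) of Theorem I.
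\end{lemma}

\begin{proof}
Let $U=g_0(E_1)$ and $F_0=f\circ g_0^{-1}$. Then $|U|\gec\delta^d|E_1|$ and $\diam U\lec1$. On $U$ we have $\pi(F_0(x,y))=x$. So $F_0$ takes at most $N(x)$ values on the vertical section $U_x$. Consider the compact set
\[
W=\{(x,y,y'):(x,y),(x,y')\in U,\ F_0(x,y)=F_0(x,y')\}.
\]
Two applications of Cauchy--Schwarz give $|W|\ge\int|U_x|^2/N(x)\,dx\ge|U|^2/V$. Fix $y'$ such that $W'=\{(x,y):(x,y,y')\in W\}$ has measure $\gec|W|$, and put $E=g_0^{-1}(W')$. Then $|E|\gec|W'|$.

On $W'$ we have $F_0(x,y)=F_0(x,y')$. Since $F_0$ is $C/\delta$-Lipschitz and $\pi$ is $\sqrt n$-Lipschitz,
\[
|x_1-x_2|\lec\dist\big(F_0(x_1,y_1),F_0(x_2,y_2)\big)\lec\delta^{-1}|x_1-x_2|\quad\text{on }W'.
\]
Multiplying $g_0$ by $\delta^{-1/2}$ gives (ii) and (iii).
\end{proof}

\subsection{Back to the proof of Theorem I}

Take the cube given by Theorem III, rescale it, and permute the coordinates so that $\int_{Q_0}J\gec\delta$. Apply Lemma \ref{l:degree} and rescale again. Since $m+1\ge2$, these two steps cost a factor no smaller than $\exp(-C\delta^{-(m+1)})$ in measure. Now $\theta=\theta(G,Q_0)$ is nonzero on a set of measure at least $2\kappa$, where $\kappa=c\delta$.

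By Lemma \ref{l:slices}, there is a finite set $Y\subset[0,1]^m$ with $\#Y\lec\delta^{-m}$ such that each $y\in[0,1]^m$ has some $y'\in Y$ with $\|\mu_y-\mu_{y'}\|\le\kappa$. Define the compact sets
\[
\Sigma=f([0,1]^n\times Y),\qquad Z=[0,1]^d\cap f^{-1}(\Sigma).
\]
Since $\mu_{y'}$ is carried by $\Sigma$, we have $|\mu_y|(\X\setminus\Sigma)\le\kappa$ for every $y$.

For almost every $y$, the push-forward of $\mu_y$ under $\pi$ has density $\theta(\cdot,y)$. Let $Z_y=\{z\in Z:z=(\cdot,y)\}$. The push-forward of $\mu_y|_\Sigma$ is carried by $u(Z_y)$. Therefore
\[
\int_{\R^n\setminus u(Z_y)}|\theta(w,y)|\,dw\le\kappa .
\]
Integrate in $y$. Since $\theta$ is integer-valued, we get $|G(Z)|\ge2\kappa-\kappa=\kappa$.

Theorem II gives a compact set $E_1\subset Z$ with $|E_1|\ge\exp(-C\delta^{-2})$, and a $(c\delta,C)$-bi-Lipschitz homeomorphism $g_0$ with $P\circ g_0=u$ on $E_1$. Let $N(x)$ be the number of points of $[0,1]^n\times Y$ that $u$ sends to $x$. Since $f(E_1)\subset\Sigma$, we have $\#(f(E_1)\cap\pi^{-1}(x))\le N(x)$. By the area formula, $\int N\le\#Y\lec\delta^{-m}$.

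Apply Lemma \ref{l:CS} and undo the rescalings. This proves Theorem I, apart from the better bound for $n=1$.

\subsection{The case $n=1$}

A $1$-Lipschitz map of rank at most one on a cube factors as $f=\psi\circ\phi$, where $\phi:Q_0\to T$ and $\psi:T\to\X$ are $1$-Lipschitz and $T$ is a metric tree \cite[Theorem 1.1 and the remark after it]{EH}.

We have $\diam f(Q_0)\gec\delta$. After permuting coordinates, there are therefore $a<b$ and $y_0$ with $\dist(f(a,y_0),f(b,y_0))\ge4\kappa$, where $\kappa=c\delta$. Let $\gamma$ be the geodesic from $\phi(a,y_0)$ to $\phi(b,y_0)$. Its length is at most $1$. The nearest point map $r:T\to\gamma$ is $1$-Lipschitz, and is locally constant off $\gamma$.

Put $\pi=\dist(\cdot,f(a,y_0))$, and let $u=\pi\circ\psi\circ r\circ\phi$ on the box $[a,b]\times[0,1]^m$. Extend $u$ to $\R^d$ by composing with the nearest point projection onto the box. Following the rising sun lemma, define
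\[
\tilde u(x,y)=\kappa x+\max\{u(t,y)-\kappa t:a\le t\le\max(a,x)\}.
\]
Then $\kappa\le\partial_x\tilde u\le1$, and $\tilde u$ is $1$-Lipschitz in $y$. So $g_0=(\tilde u,y)$ is a $(c\delta,C)$-bi-Lipschitz homeomorphism.

If $|y-y_0|\le\kappa$, then $u(b,y)-u(a,y)\ge2\kappa$, and hence $\int_a^b(\partial_x\tilde u-\kappa)\,dx\ge\kappa$. So $\partial_x\tilde u>\kappa$ on a subset of the box of measure $\gec\delta^{m+1}$. At almost every point of this subset, $\tilde u=u$ and $\partial_xu>0$. At such a point $\phi\in\gamma$, and so $\tilde u=\pi\circ f$ and $f\in\psi(\gamma)$.

Let $E_1$ be a compact set of such points with $|E_1|\gec\delta^{m+1}$. Let $N$ be the multiplicity function of $\pi\circ\psi$ on $\gamma$, so that $\int N\le1$. Lemma \ref{l:CS} gives $|E|\gec\delta^{4(m+1)}$. The proof of Theorem I is complete.\qed

\subsection{Proof of Corollary \ref{c:any}}

Let $\ve$ be a small multiple of $\delta$. Call a cube $Q$ \emph{flat} if some seminorm satisfies
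\[
\big|\dist(f(z),f(z'))-\|z-z'\|\big|\le\ve\ell(Q)\quad\text{for all }z,z'\in Q.
\]
By \cite[Theorem 1.1]{AS14}, the dyadic cubes in $Q_0$ that are not flat have total measure at most $C(\ve,d)$. So in some generation, bounded in terms of $\delta$ and $d$, they have total measure at most $c\delta$. That generation contains a flat cube with $\cH^n_\infty(f(Q))\ge\delta\ell(Q)^n/2$. Rescale this cube.

By John's theorem there is a $d\times d$ matrix $A$ with $|Av|\le\|v\|\le\sqrt d\,|Av|$. Let $\sigma_1\ge\dots\ge\sigma_d$ be its singular values, so that $\sigma_1\lec1$. Covering $A(Q_0)$ by cubes of side $\sigma_n+\ve$ shows that $\delta\lec\prod_{i\le n}(\sigma_i+\ve)$. Hence some $n\times n$ minor of $A$ has size $\gec\delta$.

Let $a_1,\dots,a_n$ be the rows of $A$ used in this minor, and put
\[
\pi_i(w)=\inf_{z\in Q_0}\big(a_i\cdot z+\dist(w,f(z))\big).
\]
These functions are $1$-Lipschitz, and $|\pi_i(f(z))-a_i\cdot z|\le\ve$ on $Q_0$. By \eqref{e:homotopy}, after a permutation of coordinates and a change of sign, $\int_{Q_0}J\gec\delta$.

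Apply Lemma \ref{l:degree}, rescale, and apply Theorem II with $Z=[0,1]^d$. None of these steps uses the rank of $f$. We obtain $E$ and $g_0$, and we put $g=\delta^{-1/2}g_0$. Then $F=f\circ g^{-1}$ is $C\delta^{-1/2}$-Lipschitz, and $\pi(F(x,y))=\delta^{1/2}x$ on $g(E)$. Both conclusions of Theorem \ref{t:AS} follow.\qed

\end{document}
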